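\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\N{\mathcal N}
\def\B{\mathcal B}
\def\Q{\mathcal Q}
\def\lc{\lesssim}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\wh{\widehat}

\begin{document}

\title[Noncommutative Bochner--Riesz means]{Weak type $(p,p)$ boundedness of noncommutative Bochner--Riesz means at the critical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bochner--Riesz means on two-dimensional quantum tori are of weak type $(p,p)$ at the critical index in the full range $1<p<4/3$. In every dimension, we show that the operator-valued endpoint conjecture is equivalent to the conjecture above the critical index, and we verify it for $1<p<2(d+1)/(d+3)$. The proof runs Cuculescu's construction on widely separated scales and treats the off-diagonal blocks by a $TT^*$ argument that separates near from far interactions.
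\end{abstract}

\maketitle

\section{Introduction}

Summation of Fourier series on quantum tori has become a testing ground for noncommutative harmonic analysis, and it is tied to wave equations and to approximation properties of operator algebras (see e.g.\ \cite{CXY13}, \cite{HLW25}, \cite{LL26}, \cite{dlS26}). Chen, Xu and Yin \cite{CXY13} introduced the Bochner--Riesz means in this setting in 2013. In 2022, Lai \cite{Lai22} determined their $L_p$ boundedness above the critical index in dimension two. Endpoint estimates require the noncommutative Calder\'on--Zygmund decompositions of Parcet \cite{Par09} and of Cadilhac, Conde-Alonso and Parcet \cite{CCP22}. Lai \cite{Lai26a} recently combined the first of these with a $TT^*$ argument to treat rough singular integrals (see \cite{CLW26}, \cite{HWWX26} for further results). He then proved that the Bochner--Riesz means on quantum tori are of weak type $(1,1)$ at the critical index \cite{Lai26b}.

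The classical endpoint problem concerns a whole interval of exponents. Put
\[
\delta(p)=\frac dp-\frac{d+1}2 .
\]
The endpoint Bochner--Riesz conjecture asserts that the means of order $\delta(p)$ are of weak type $(p,p)$ for $1\le p<2d/(d+1)$. Christ \cite{Chr88}, \cite{Chr87} proved this for $p<2(d+1)/(d+3)$, and Tao \cite{Tao96} for $p=2(d+1)/(d+3)$. Seeger \cite{See96} settled the planar case. Tao \cite{Tao98} then showed that the conjecture follows from the $L_p$ estimates above the critical index. On quantum tori, to our knowledge, the only case in the literature is $p=1$. This paper treats $p>1$.

We fix some notation before stating the results. For a real skew-symmetric $d\times d$ matrix $\theta$, the quantum torus $\T^d_\theta$ is the finite von Neumann algebra generated by unitaries with $U_kU_l=e^{2\pi i\theta_{kl}}U_lU_k$, carrying the trace for which the monomials $U^n$, $n\in\mathbb Z^d$, are orthonormal. Its Bochner--Riesz means are
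\[
B_R^\delta x=\sum_{n\in\mathbb Z^d}\Big(1-\frac{|n|^2}{R^2}\Big)_+^\delta\wh x(n)U^n .
\]
Given a von Neumann algebra $\M$ with a normal semifinite faithful trace $\tau$, let $\A=L_\infty(\R^d)\bar\otimes\M$ and $\vphi=\int\otimes\,\tau$. We write $B^\delta$ for the Fourier multiplier with symbol $(1-|\xi|^2)_+^\delta$ acting on $\M$-valued functions.

\begin{theorem}\label{t:main}
Let $d=2$ and $1<p<\frac43$, or let $d\ge3$ and $1<p<\frac{2(d+1)}{d+3}$. Then for every $\theta$ and every $x\in L_p(\T^d_\theta)$,
\[
\sup_{R>0}\|B_R^{\delta(p)}x\|_{p,\infty}\le C_{d,p}\|x\|_p,\qquad \lim_{R\to\infty}\|B_R^{\delta(p)}x-x\|_{p,\infty}=0 .
\]
Moreover, $B^{\delta(p)}$ maps $L_p(\A)$ boundedly into $L_{p,\infty}(\A)$ for every $\M$.
\end{theorem}

We deduce this from a statement valid in all dimensions.

\begin{theorem}\label{t:removal}
Fix $\M$ and $1<p_0\le\frac{2d}{d+1}$. Suppose that
\begin{equation}\label{e:hyp}
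B^\delta\text{ is bounded on }L_{p_0}(\A)\text{ for every }\delta>\delta(p_0).
\end{equation}
Then $B^{\delta(p)}$ maps $L_p(\A)$ boundedly into $L_{p,\infty}(\A)$ for every $1<p<p_0$.
\end{theorem}

\begin{remark}
Together with the case $p=1$ in \cite{Lai26b}, Theorem \ref{t:main} settles the endpoint conjecture on two-dimensional quantum tori. The exponent $4/3$ has to be excluded already for $\M=\mathbb C$, by interpolation and Fefferman's theorem on the disc \cite{Fef71}.

Interpolating the weak type estimates with the $L_2$ bound gives back the estimates above the critical index. So by Theorem \ref{t:removal} the two forms of the operator-valued conjecture, taken over $1<p<2d/(d+1)$, are equivalent. For $d\ge3$ and $p\ge2(d+1)/(d+3)$ our result remains conditional on \eqref{e:hyp}. In particular, we do not obtain the analogue of \cite{Tao96} unconditionally.
\end{remark}

Hypothesis \eqref{e:hyp} loses a factor $2^{j\eps}$ at the spatial scale $2^j$, and the task is to remove this loss and then to sum in $j$. A standard scalar tool for such a removal is Tao's covering of a set by a few sparse families of balls \cite{Tao99}. It rests on counting the balls. An operator-valued function whose integral is bounded in the operator order can be spread over arbitrarily many balls, so this count is not available.

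We replace the covering by Cuculescu's construction \cite{Cuc71}, run on a fixed number of widely separated scales, with heights that change by a small factor $\gamma$ from one scale to the next. The stopping projections within one parent cube then have sum at most $\gamma$. The price is a family of off-diagonal blocks, and for these we use the key idea of \cite[Section 5]{Lai26a}. An operator Cauchy--Schwarz inequality replaces the blocks in the $TT^*$ sum by positive operators, and the sum is split into near and far pairs. Near pairs are estimated directly, at the cost of their multiplicity. For far pairs, the trace of the piece at the larger scale is paired with the operator norm of the sum of all pieces at the smaller scale. One more step is needed for $p>1$. Before applying $TT^*$, we truncate the amplitude of each block spectrally, in a way that preserves its supports and its smoothness. This is how \eqref{e:hyp} enters the $L_2$ estimate.

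Several other ingredients have known sources. The telescoping form of the decomposition is that of \cite{CCP22}, and the local estimate in Proposition \ref{p:local} follows \cite{Tao99}. Balancing a support estimate against an $L_2$ estimate is the method of \cite{Fef70}, \cite{Chr88} and \cite{HNS11}. Scalar inequalities of the form \eqref{e:vector} below appear in \cite{See96}, \cite{Tao98} and \cite{LRS14}.

\subsection*{Outline of the paper}
Section \ref{s:prelim} collects facts about noncommutative Lorentz spaces and the Bochner--Riesz kernel. In Section \ref{s:main} we construct the decomposition and derive both theorems from several propositions. Those concerning the blocks are proved in Section \ref{s:blocks}, and those concerning a single scale in Section \ref{s:single}.

\section{Preliminaries}\label{s:prelim}

\subsection{Basic notation}
We assume $d\ge2$. Constants implicit in $\lc$ may depend on $d$, on the exponents, and on the bounds in \eqref{e:hyp}. The Fourier transform is $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\sigma$ is surface measure on the unit sphere. The center of a cube $Q$ is $c_Q$. We fix a smooth radial function $0\le\Phi\le1$ that equals $1$ for $|x|\le1$ and vanishes for $|x|\ge2$.

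\subsection{Noncommutative Lorentz spaces}
Our references are \cite{FK86} and \cite{PX03}. Let $(\N,\psi)$ be a semifinite von Neumann algebra with its trace. We abbreviate $\psi(\chi_{(\lam,\infty)}(|x|))$ to $\psi(|x|>\lam)$, so that $\|x\|_{p,\infty}^p=\sup_\lam\lam^p\psi(|x|>\lam)$. For $\lam,\mu\ge0$ and a projection $e$,
\begin{gather}
\psi(|x+y|>\lam+\mu)\le\psi(|x|>\lam)+\psi(|y|>\mu),\label{e:sub}\\
\psi(|x|>0)\le\psi(e)\quad\text{if }x=ex\text{ or }x=xe.\label{e:rank}
\end{gather}
The Lorentz spaces $L_{p,\nu}(\N)$ are normable for $p>1$, and they obey the classical real interpolation formulas.

\begin{lemma}\label{l:interp}
Let $p_1>1$, and let $T:L_1(\N)\to L_1(\A)$ be linear with norm $\lc1$. Suppose that $\vphi(|Tf|>\lam)\lc\lam^{-p_1}\psi(f)$ whenever $f\in L_1(\N)$, $0\le f\le1$ and $\lam\ge4d$. Then $\|Tf\|_{p,\nu}\lc\|f\|_{p,\nu}$ for $1<p<p_1$ and $\nu\in\{p,\infty\}$.
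\end{lemma}

\begin{proof}
The $L_1$ bound extends the assumed inequality to $\lam<4d$. For $f\ge0$, apply it to each $2^{-l}f\chi_{(2^{l-1},2^l]}(f)$ and use the normability of $L_{p_1,\infty}$. This gives
\[
\|Tf\|_{p_1,\infty}\lc\sum_{l\in\mathbb Z}2^l\psi(|f|>2^{l-1})^{1/p_1}\lc\|f\|_{p_1,1}.
\]
A general $f$ is a combination of four positive elements. Now interpolate with the $L_1$ bound.
\end{proof}

\subsection{Operator Cauchy--Schwarz inequalities}
For projections $e_i$, the product of a row and a column satisfies
\begin{equation}\label{e:overlap}
\Big\|\sum_ie_ix_i\Big\|_2^2\le\Big\|\sum_ie_i\Big\|_\infty\sum_i\|x_i\|_2^2 .
\end{equation}
The same bound holds for $\sum_ix_ie_i$.

Let $G\in L_1(\M)\cap\M$ be positive. For $x\in\M$, let $\|x\|_G$ be the least $C\in[0,\infty]$ such that
\[
|\langle x\xi,\xi'\rangle|\le C\|G^{1/2}\xi\|\,\|G^{1/2}\xi'\|
\]
for all vectors $\xi,\xi'$ in the underlying Hilbert space. If it is finite, then $x=G^{1/2}cG^{1/2}$ for some $c\in\M$ with $\|c\|_\infty=\|x\|_G$.

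\begin{lemma}\label{l:CS}
Let $G,H\in L_1(\M)\cap\M$ be positive.
\begin{enumerate}[\rm (i).]
\item If $g\in L_1(\A)_+$, $\int g=G$ and $\kappa\in L_\infty(\R^d)$, then $\|\int\kappa g\|_G\le\|\kappa\|_\infty$.
\item $\|x\|_\infty\le\|G\|_\infty\|x\|_G$, and $\|exe'\|_G\le\|x\|_G$ for projections $e,e'$ commuting with $G$.
\item $|\tau(y^*x)|\le\|x\|_G\|y\|_H\,\tau(GH)$.
\item If $s=\chi_{(1,\infty)}(G)$, then $\|sxs\|_G\le\|x\|_\infty$ and $\|x-sxs\|_2^2\le2\|x\|_G^2\tau(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Cauchy--Schwarz inequality, and (ii) follows from the definition. Write $x=G^{1/2}cG^{1/2}$ and $y=H^{1/2}c'H^{1/2}$. Then
\[
\tau(y^*x)=\tau\big(c'^*(H^{1/2}G^{1/2})c(G^{1/2}H^{1/2})\big)
\]
and $\|G^{1/2}H^{1/2}\|_2^2=\tau(GH)$, which proves (iii). The first claim in (iv) holds because $\|G^{-1/2}s\|_\infty\le1$. For the second, $x-sxs$ is the orthogonal sum of $(1-s)x$ and $sx(1-s)$. Since $\|(1-s)G^{1/2}\|_\infty\le1$, each has $L_2$ norm at most $\|c\|_\infty\|G^{1/2}\|_2$.
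\end{proof}

\subsection{The Bochner--Riesz kernel}
The kernel $K^\delta$ of $B^\delta$ is a positive multiple of $|x|^{-d/2-\delta}J_{d/2+\delta}(|x|)$. By the asymptotics of Bessel functions (see \cite[Chapters VIII and IX]{Ste93}),
\begin{equation}\label{e:bessel}
|x|^{\frac{d+1}2+\delta}K^\delta(x)=e^{i|x|}b_\delta(|x|)+e^{-i|x|}\overline{b_\delta(|x|)},\qquad|x|\ge1 .
\end{equation}
Here $b_\delta$ is a symbol of order zero, locally uniformly in $\delta$, and $b_\delta(t)$ tends to a positive multiple of $e^{-i\pi(d+1+2\delta)/4}$ as $t\to\infty$.

Let $\B$ be the set of smooth functions $a$ supported in $\{\frac12\le|u|\le2\}$ with $\|a\|_{C^{2d+1}}\le1$. Given $a_j\in\B$ for $j\ge1$, define
\[
A_jf(x)=\int_{\R^d}e^{i|x-y|}a_j(2^{-j}(x-y))f(y)\,dy .
\]
Clearly $\|A_jf\|_1\lc2^{jd}\|f\|_1$. Put $K_n^\delta=K^\delta\Phi(2^{-n}\cdot)$. By \eqref{e:bessel}, there are radial $a_j\in\B$ and a constant $C$, locally uniform in $\delta$, such that
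\begin{equation}\label{e:dyadic}
K_n^\delta*f=K_0^\delta*f+C\sum_{j=1}^n2^{-j(\frac{d+1}2+\delta)}\big(A_jf+(A_jf^*)^*\big).
\end{equation}
For $\delta>0$, the functions $\wh{K_n^\delta}$ converge uniformly to $(1-|\xi|^2)^\delta_+$.

\section{Proofs of Theorems \ref{t:main} and \ref{t:removal}}\label{s:main}

\subsection{Reduction to a restricted weak type estimate}
The main estimate is the following.

\begin{proposition}\label{p:restricted}
Assume \eqref{e:hyp} and let $1<p_1<p_0$. Let $f_1,\dots,f_n\in L_1(\A)$ satisfy $0\le f_j\le1$, and put $W=\sum_j2^{jd}\vphi(f_j)$. Then, uniformly in $n$ and in $a_j\in\B$,
\[
\vphi\Big(\Big|\sum_{j=1}^nA_jf_j\Big|>\lam\Big)\lc\lam^{-p_1}W,\qquad\lam\ge4d .
\]
\end{proposition}

For $d=2$, the hypothesis is supplied by Lai's operator-valued theorem \cite{Lai22}: for every semifinite $\M$, every $\delta>0$ and $\frac43\le p\le4$, the operator $B^\delta$ is bounded on $L_p(L_\infty(\R^2)\bar\otimes\M)$. Taking direct sums shows that the bounds are uniform in $\M$. For $d\ge3$ we use the next statement, which is proved in Section \ref{s:single}.

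\begin{proposition}\label{p:ST}
If $1<p_0<\frac{2(d+1)}{d+3}$, then \eqref{e:hyp} holds with bounds independent of $\M$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:removal}]
Choose $p<p_1<p_0$. Let $\N$ be the direct sum of $n$ copies of $\A$, with the trace $\psi((f_j)_j)=\sum_j2^{jd}\vphi(f_j)$. Proposition \ref{p:restricted} and Lemma \ref{l:interp} give
\begin{equation}\label{e:vector}
\Big\|\sum_{j=1}^nA_jf_j\Big\|_{L_{p,\nu}(\A)}\lc\|(f_j)_j\|_{L_{p,\nu}(\N)},\qquad\nu\in\{p,\infty\}.
\end{equation}
Take $f_j=2^{-jd/p}f$ with $f\in L_p(\A)$. For $t>0$,
\[
\psi(|(f_j)_j|>t)=\sum_j2^{jd}\vphi(|f|>2^{jd/p}t)\lc t^{-p}\|f\|_p^p .
\]
Since $\frac{d+1}2+\delta(p)=\frac dp$, it follows from \eqref{e:dyadic} and \eqref{e:vector} that
\begin{equation}\label{e:trunc}
\sup_n\|K_n^{\delta(p)}*f\|_{p,\infty}\lc\|f\|_p .
\end{equation}
For $f\in L_p(\A)\cap L_2(\A)$ we have $K_n^{\delta(p)}*f\to B^{\delta(p)}f$ in $L_2(\A)$. By \eqref{e:sub} the bound passes to the limit, and the theorem follows by density.
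\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
In the stated ranges, \eqref{e:hyp} holds for some $p_0>p$ and all $\M$. This gives the assertion about $\A$, and also \eqref{e:trunc}. We pass to the quantum torus by Calder\'on's transference argument.

Let $\M=\T^d_\theta$, and consider the trace preserving automorphisms $\alpha_t(U^l)=e^{it\cdot l/R}U^l$ for $t\in\R^d$. For a polynomial $x$, put $T_nx=\int K_n^{\delta(p)}(t)\alpha_{-t}x\,dt$. Then $T_nx\to B_R^{\delta(p)}x$ in $L_2(\M)$. Let $f(t)=\alpha_tx$ for $|t|\le\rho+2^{n+1}$, and $f(t)=0$ otherwise. We have $K_n^{\delta(p)}*f(t)=\alpha_tT_nx$ for $|t|\le\rho$, so \eqref{e:trunc} yields
\[
\rho^d\,\tau(|T_nx|>\lam)\lc(\rho+2^{n+1})^d\lam^{-p}\|x\|_p^p .
\]
Let $\rho\to\infty$ and then $n\to\infty$. This proves the uniform bound for polynomials. They are dense in $L_p(\T^d_\theta)$ and their means converge in $L_p$, so both remaining assertions follow.
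\end{proof}

\begin{remark}
The transference works for any weak$^*$ continuous trace preserving action of $\R^d$, with the means defined on $L_2$ by the spectral theorem. In the range of Theorem \ref{t:main}, it therefore covers quantum Euclidean spaces. It also shows that the Schur multiplier with symbol $(1-|u-v|^2)_+^{\delta(p)}$ maps $S_p(L_2(\R^d))$ into $S_{p,\infty}(L_2(\R^d))$.
\end{remark}

The rest of this section proves Proposition \ref{p:restricted}.

\subsection{Noncommutative Calder\'on--Zygmund decomposition}
By approximation in $L_1(\A)$ we may assume that the $f_j$ have compact supports in $\R^d$. All sums below then have finitely many nonzero terms.

Fix an integer $m$ with $4/m\le p_0-p_1$. Given $\lam\ge4d$, let
\[
N=\lam^2,\qquad\gamma=N^{1/m},
\]
and let $L$ be the power of two with $N^8\le L<2N^8$. Define the scales
\begin{equation}\label{e:scales}
r_0=1,\qquad r_{k+1}=Lr_k^2\quad(0\le k<m),\qquad2^J=r_m .
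\end{equation}
Then $r_m\le\lam^{17\cdot2^m}$. Hence there is $\eps>0$, depending only on $p_0$ and $p_1$, for which $E:=\lam^{-p_0}r_m^{\eps p_0}$ satisfies
\begin{equation}\label{e:E}
\lam^{-2}\le E,\qquad\gamma E\le\lam^{-p_1}.
\end{equation}
It suffices to bound the distribution function in Proposition \ref{p:restricted} by a multiple of $\gamma EW$.

Let $j>J$. For $0\le k<m$, let $\Q_{j,k}$ be the family of dyadic cubes of side $r_k$. Let $\Q_{j,m}$ be the family of dyadic cubes of side $2^j$. We regard cubes belonging to different $j$ as distinct, write $j(Q)$ for the index of $Q$, and put $\Q_k=\bigsqcup_{j>J}\Q_{j,k}$. If $Q\in\Q_{j,k}$ and $k<m$, its parent $\wh Q$ is the cube of $\Q_{j,k+1}$ that contains it. If $Q\in\Q_m$, we set $q_{\wh Q}=1$. For $k=m,m-1,\dots,0$ and $Q\in\Q_{j,k}$, define
\[
G_Q=q_{\wh Q}\Big(\int_Qf_j\Big)q_{\wh Q},\qquad p_Q=\chi_{(\gamma^k,\infty)}(G_Q),\qquad q_Q=q_{\wh Q}-p_Q .
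\]
We have $p_Q\le q_{\wh Q}$, and the projections $p_Q$, $q_Q$, $q_{\wh Q}$ all commute with $G_Q$. Also $p_Q\le\gamma^{-k}G_Q$ and
\begin{equation}\label{e:mass}
\sum_{Q\in\Q_k}2^{j(Q)d}\tau(G_Q)\le W,\qquad0\le k\le m .
\end{equation}

\begin{lemma}\label{l:cucu}
Let $0\le k<m$.
\begin{enumerate}[\rm (i).]
\item If $P\in\Q_{k+1}$, then $\sum_{\wh Q=P}G_Q\le\gamma^{k+1}$ and $\sum_{\wh Q=P}p_Q\le\gamma$.
\item If $P\in\Q_{j,m}$, then $\sum_{Q\in\Q_{j,k},\,Q\subset P}G_Q\le N$. In particular, $G_Q\le N$ for $Q\in\Q_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $P\in\Q_{j,k+1}$,
\[
\sum_{\wh Q=P}G_Q=q_P\Big(\int_Pf_j\Big)q_P=G_P\chi_{[0,\gamma^{k+1}]}(G_P).
\]
This is at most $\gamma^{k+1}$, which gives (i). It is also at most $G_P$. Thus the sum in (ii) increases with $k$, and for $k=m-1$ it is at most $\gamma^m=N$.
\end{proof}

Since $q_{\wh Q}f_jq_{\wh Q}-q_Qf_jq_Q=p_Qf_jq_{\wh Q}+q_Qf_jp_Q$, telescoping gives
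\begin{equation}\label{e:CZ}
f_j=\sum_{k=0}^m\sum_{Q\in\Q_{j,k}}\big(p_Qf_jq_{\wh Q}+q_Qf_jp_Q\big)\chi_Q+\sum_{Q\in\Q_{j,0}}q_Qf_jq_Q\chi_Q,\qquad j>J .
\end{equation}

\subsection{Estimates for the small scales and the top level}
Hypothesis \eqref{e:hyp} is used only through the following proposition, which is proved in Section \ref{s:single}.

\begin{proposition}\label{p:local}
Assume \eqref{e:hyp} and let $\eps>0$. Uniformly in $a_j\in\B$, the following hold.
\begin{enumerate}[\rm (i).]
\item $\|A_jf\|_{p_0}\lc2^{jd/p_0}2^{j\eps}\|f\|_{p_0}$.
\item If $f$ is supported in a cube of side $r\ge1$ and $2^j\ge8\sqrt d\,r^2$, then $\|A_jf\|_{p_0}\lc2^{jd/p_0}r^\eps\|f\|_{p_0}$.
\end{enumerate}
\end{proposition}

We have $\|f_j\|_{p_0}^{p_0}\le\vphi(f_j)$ and $J\lc\log\lam$. So part (i) gives
\begin{equation}\label{e:small}
\lam^{-p_0}\Big\|\sum_{j\le J}A_jf_j\Big\|_{p_0}^{p_0}\lc J^{p_0}EW\lc\gamma EW .
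\end{equation}

Next consider the terms $k=m$ in \eqref{e:CZ}. For $Q\in\Q_{j,m}$, the function $A_j(p_Qf_j\chi_Q)$ is supported on the left by the projection $\chi_{5Q}\otimes p_Q$. Similarly, $A_j(q_Qf_jp_Q\chi_Q)$ is supported on the right by it. Let $Z$ be the sum of all these functions. By \eqref{e:sub}, \eqref{e:rank} and \eqref{e:mass},
\begin{equation}\label{e:top}
\vphi(|Z|>0)\le2\cdot5^d\sum_{Q\in\Q_m}2^{j(Q)d}\tau(p_Q)\lc N^{-1}W\le EW .
\end{equation}

\subsection{Estimates for the blocks}\label{ss:blocks}
The other terms of \eqref{e:CZ} form $2m+1$ families of blocks
\[
b_Q=e_Qf_{j(Q)}e_Q'\chi_Q,\qquad Q\in\Q_k .
\]
Within a family, $k<m$ is fixed and one of the following holds for all $Q$:
\begin{enumerate}[\rm (a)]
\item $(e_Q,e_Q')=(p_Q,q_{\wh Q})$;
\item $(e_Q,e_Q')=(q_Q,p_Q)$;
\item $k=0$ and $e_Q=e_Q'=q_Q$.
\end{enumerate}
Fix one family. The next two propositions are proved in Section \ref{s:blocks}.

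\begin{proposition}\label{p:split}
For $Q\in\Q_{j,k}$ one can write $A_jb_Q(x)=e^{i|x-c_Q|}(\beta_Q(x)+w_Q(x))$ so that the following hold.
\begin{enumerate}[\rm (i).]
\item $\|\beta_Q\|_1\lc\lam E\,2^{jd}\tau(G_Q)$ and $\|w_Q\|_2^2\lc\lam^2E\,2^{jd}\tau(G_Q)$.
\item $w_Q:\R^d\to L_2(\M)$ is of class $C^1$ and is supported in $\{2^{j-2}\le|x-c_Q|\le2^{j+2}\}$. For all $x$ and $1\le l\le d$,
\[
\|w_Q(x)\|_{G_Q}\lc N,\qquad\|\partial_lw_Q(x)\|_{G_Q}\lc N^2r_k2^{-j}.
\]
\item $w_Q=e_Qw_Qe_Q'$. In case {\rm(c)}, moreover, $\|w_Q(x)\|_{G_Q}\le1$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:TT}
The functions $u_Q(x)=e^{i|x-c_Q|}w_Q(x)$ satisfy
\[
\Big\|\sum_{Q\in\Q_k}u_Q\Big\|_2^2\lc\gamma\lam^2EW .
\]
\end{proposition}

Put $\lam'=\lam/(2m+2)$. Chebyshev's inequality, these two propositions and \eqref{e:mass} give
\[
\vphi\Big(\Big|\sum_{Q\in\Q_k}A_{j(Q)}b_Q\Big|>\lam'\Big)\lc\lam^{-1}\sum_Q\|\beta_Q\|_1+\lam^{-2}\Big\|\sum_Qu_Q\Big\|_2^2\lc\gamma EW .
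\]
Use \eqref{e:sub} to add the $2m+1$ families, the small scales \eqref{e:small} at the level $\lam'$, and the top level \eqref{e:top}. In view of \eqref{e:E}, this proves Proposition \ref{p:restricted}.

\section{Proofs of Propositions \ref{p:split} and \ref{p:TT}}\label{s:blocks}

Throughout this section $r=r_k$. Note that $2^j>r_m\ge Lr^2\ge8\sqrt d\,r^2$ for every $j>J$.

\subsection{Proof of Proposition \ref{p:split}}
We drop the subscript $Q$ from $G$, $e$ and $e'$. Let $g=q_{\wh Q}f_jq_{\wh Q}\chi_Q$, so that $0\le g\le1$, $\int g=G$ and $b_Q=ege'$. Then $A_jb_Q(x)=e^{i|x-c_Q|}v(x)$, where
\[
v(x)=e\Big(\int_Q\kappa(x,y)g(y)\,dy\Big)e',\qquad\kappa(x,y)=e^{i(|x-y|-|x-c_Q|)}a_j(2^{-j}(x-y)).
\]
For $y\in Q$ and $|x-y|\ge2^{j-1}$, the unit vectors in the directions $x-y$ and $x-c_Q$ differ by $O(r2^{-j})$. Hence $|\kappa|\le1$ and $|\nabla_x\kappa|\lc r2^{-j}$. Lemma \ref{l:CS} (i) and (ii) give
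\begin{equation}\label{e:v}
\|v(x)\|_G\le1,\qquad\|\partial_lv(x)\|_G\lc r2^{-j},\qquad\|v\|_\infty\le N .
\end{equation}

Let $s=\chi_{(1,\infty)}(G)$, which commutes with $e$ and $e'$. Put $z=svs\in\A$ and
\[
z'=z\chi_{(\lam,\infty)}(|z|)=\chi_{(\lam,\infty)}(|z^*|)z,\qquad z''=z-z' .
\]
The two formulas for $z'$ show that $z'=sz's=ez'e'$. Since $\|b_Q\|_{p_0}^{p_0}\le\vphi(g)=\tau(G)$, Proposition \ref{p:local} (ii) gives $\|z\|_{p_0}^{p_0}\lc2^{jd}r_m^{\eps p_0}\tau(G)$. As $1<p_0<2$, it follows that
\begin{equation}\label{e:z}
\|z'\|_1\lc\lam E\,2^{jd}\tau(G),\qquad\|z''\|_2^2\lc\lam^2E\,2^{jd}\tau(G).
\end{equation}

The truncation destroys smoothness, so we mollify. Fix a smooth $\eta\ge0$ with integral one, supported in the unit ball. Let $h=2^j/(Nr)$ and $\eta_h=h^{-d}\eta(\cdot/h)$, and define
\[
\beta_Q=\eta_h*z',\qquad w_Q=v-\beta_Q .
\]
The bound for $\beta_Q$ in (i) follows from \eqref{e:z}. The support condition in (ii) holds because $h\le2^{j-4}$ and $|y-c_Q|\le2^{j-4}$ on $Q$. We have $\|z'\|_\infty\le N$ and $\beta_Q=s\beta_Qs$. So Lemma \ref{l:CS} (iv) gives $\|\beta_Q(x)\|_G\le N$ and $\|\partial_l\beta_Q(x)\|_G\lc N/h$. With \eqref{e:v}, this proves (ii).

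The first claim in (iii) is now clear. In case (c) we have $s=p_Q$ and $e=q_Q$. Thus $z=0$ and $w_Q=v$, and the second claim follows from \eqref{e:v}.

It remains to bound $w_Q$ in $L_2$. Write
\[
w_Q=(v-z)+(z-\eta_h*z)+\eta_h*z'' .
\]
The last term is controlled by \eqref{e:z}. The first two are supported in a set of measure $O(2^{jd})$. Lemma \ref{l:CS} (iv) gives $\|v(x)-z(x)\|_2^2\le2\tau(G)$. By \eqref{e:v}, we have $\|z(x)-\eta_h*z(x)\|_G\lc hr2^{-j}=N^{-1}$. Lemma \ref{l:CS} (iii) then bounds the square of its $L_2(\M)$ norm by $CN^{-2}\tau(G^2)\le C\tau(G)$. Since $\lam^2E\ge1$, part (i) follows. \qed

\subsection{Proof of Proposition \ref{p:TT}}
We need one scalar oscillatory integral.

\begin{lemma}\label{l:osc}
Let $0<R'\le R$ and $D=|c-c'|>0$. Let $\Psi\in C^1(\R^d)$ be supported where $R/4\le|x-c|\le4R$ and $R'/4\le|x-c'|\le4R'$. Suppose that $|\Psi|+R'|\nabla\Psi|\le B$. Then
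\[
\Big|\int e^{i(|x-c|-|x-c'|)}\Psi(x)\,dx\Big|\lc B\,R'^d\Lambda^{-1/2},\qquad\Lambda=R'D/R .
\]
\end{lemma}

\begin{proof}
We may assume $\Lambda\ge1$. Use polar coordinates about $c'$, with $t=|x-c'|$ and with $\vartheta\in[0,\pi]$ the angle between $x-c'$ and $c'-c$. Then
\[
|x-c|=F(\vartheta):=(t^2+D^2+2tD\cos\vartheta)^{1/2}.
\]
It suffices to bound $\int_0^\pi e^{iF}\Psi\sin^{d-2}\vartheta\,d\vartheta$ by $CB\Lambda^{-1/2}$, with the other variables fixed and $t\approx R'$. Let $\mu=\Lambda^{-1/2}$. The part outside $[\mu,\pi-\mu]$ is $O(B\mu)$. On this interval we integrate by parts, using
\[
e^{iF}=\frac{iF}{tD\sin\vartheta}\,\partial_\vartheta e^{iF}.
\]
On the support of $\Psi$ we have $F\le4R$, $|F'|\le t\le4R$ and $|\partial_\vartheta\Psi|\le4B$. Therefore $|\partial_\vartheta(F\Psi\sin^{d-3}\vartheta)|\lc RB\sin^{-2}\vartheta$. The new integral and the boundary terms are $O(B\Lambda^{-1}\mu^{-1})$, as required.
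\end{proof}

For $P,P'\in\Q_{k+1}$, write $P\sim P'$ if $|j(P)-j(P')|\le5$ and $\operatorname{dist}(P,P')\le r_{k+1}$. These cubes have side at least $r_{k+1}$, so each $P$ is related to $O(1)$ cubes $P'$. Let $U_P=\sum_{\wh Q=P}u_Q$. Then
\[
\Big\|\sum_Qu_Q\Big\|_2^2=\sum_{P\sim P'}\vphi(U_{P'}^*U_P)+\sum_{\wh Q\not\sim\wh{Q'}}\vphi(u_{Q'}^*u_Q)=:I+II .
\]

\medskip
\textbf{Estimate of the term $I$.} We have $|I|\lc\sum_P\|U_P\|_2^2$. In case (a) we have $u_Q=p_Qu_Q$, and in case (b) we have $u_Q=u_Qp_Q$. In both cases \eqref{e:overlap}, Lemma \ref{l:cucu} (i) and Proposition \ref{p:split} (i) give
\[
\|U_P\|_2^2\le\gamma\sum_{\wh Q=P}\|w_Q\|_2^2\lc\gamma\lam^2E\,2^{j(P)d}\sum_{\wh Q=P}\tau(G_Q).
\]
In case (c), use Proposition \ref{p:split} (iii), Lemma \ref{l:CS} (iii), and Lemma \ref{l:cucu} (i) with $k=0$. They give
\[
\|U_P\|_2^2\lc2^{j(P)d}\sum_{\wh Q=\wh{Q'}=P}\tau(G_QG_{Q'})\le\gamma\,2^{j(P)d}\sum_{\wh Q=P}\tau(G_Q).
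\]
By \eqref{e:mass} and \eqref{e:E}, we obtain $|I|\lc\gamma\lam^2EW$ in all three cases.

\medskip
\textbf{Estimate of the term $II$.} By symmetry, it suffices to consider pairs with $j':=j(Q')\le j:=j(Q)$. We may also assume that the supports of $u_Q$ and $u_{Q'}$ meet. Then $D=|c_Q-c_{Q'}|\le2^{j+3}$.

If $j'\ge j-5$, the condition $\wh Q\not\sim\wh{Q'}$ forces $D>r_{k+1}$. If $j'<j-5$, the supports force $D\ge2^{j-2}-2^{j'+2}\ge2^{j-3}$. Hence $2^{j'-j}D\gtrsim\Lambda_{j,j'}$, where
\[
\Lambda_{j,j'}=\begin{cases}r_{k+1},&j-5\le j'\le j,\\2^{j'},&J<j'<j-5.\end{cases}
\]
Since $2^J\ge r_{k+1}$, we have $\sum_{J<j'\le j}\Lambda_{j,j'}^{-1/2}\lc r_{k+1}^{-1/2}$ for every $j$.

Let $\Psi(x)=\tau(w_{Q'}(x)^*w_Q(x))$. Lemma \ref{l:CS} (iii) and Proposition \ref{p:split} (ii) give
\[
|\Psi|+2^{j'}|\nabla\Psi|\lc N^3r\,\tau(G_QG_{Q'}).
\]
So by Lemma \ref{l:osc},
\[
|\vphi(u_{Q'}^*u_Q)|\lc N^3r\,2^{j'd}\Lambda_{j,j'}^{-1/2}\,\tau(G_QG_{Q'}).
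\]
The right side is nonnegative and linear in $G_{Q'}$. Fix $Q$ and $j'$. The cubes $Q'\in\Q_{j',k}$ with $D\le2^{j+3}$ lie in $O(2^{(j-j')d})$ cubes of $\Q_{j',m}$. Thus Lemma \ref{l:cucu} (ii) gives
\[
\sum_{Q'}\tau(G_QG_{Q'})\le\tau(G_Q)\Big\|\sum_{Q'}G_{Q'}\Big\|_\infty\lc2^{(j-j')d}N\,\tau(G_Q).
\]
Summing over $j'$ and $Q$, and using \eqref{e:scales} and \eqref{e:mass}, we get
\[
|II|\lc N^4r\,r_{k+1}^{-1/2}\sum_Q2^{j(Q)d}\tau(G_Q)\le N^4L^{-1/2}W\le W .
\]
Since $\gamma\lam^2E\ge1$, the proposition follows. \qed

\section{Proofs of Propositions \ref{p:local} and \ref{p:ST}}\label{s:single}

\subsection{Proof of Proposition \ref{p:local}}
Multiplying a convolution kernel by $H(x/R)$ increases the operator norm on $L_{p_0}(\A)$ by at most a factor $C\|\wh H\|_1$. Indeed, the new operator is an average of conjugates of the old one by modulations.

Fix $\zeta\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\{\frac14\le|u|\le4\}$. Let $S_R$ be convolution with $e^{i|x|}\zeta(x/R)$. We claim that for $0<\eps<1$,
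\begin{equation}\label{e:SR}
\|S_Rf\|_{p_0}\lc R^{d/p_0+\eps}\|f\|_{p_0},\qquad R\ge1 .
\end{equation}
For bounded $R$ this is Young's inequality. For large $R$, apply \eqref{e:bessel} with $\delta_1=\delta(p_0)+\eps/2$ and $\delta_2=\delta(p_0)+\eps$. The determinant $b_{\delta_1}\overline{b_{\delta_2}}-\overline{b_{\delta_1}}b_{\delta_2}$ tends at infinity to a nonzero multiple of $\sin(\pi\eps/4)$. We can therefore solve the two equations for $e^{i|x|}$ and obtain
\[
e^{i|x|}\zeta(x/R)=\sum_{l=1,2}R^{\frac{d+1}2+\delta_l}H_{l,R}(x/R)K^{\delta_l}(x),
\]
with $H_{l,R}$ in a bounded subset of $C_c^\infty(\R^d)$. Now \eqref{e:SR} follows from \eqref{e:hyp}. Since $a_j=a_j\zeta$ and $\|\wh{a_j}\|_1\lc1$, so does (i).

For (ii), we may assume that $f$ is supported in $[-r/2,r/2]^d$. Put $R=2^j$ and $R_0=8\sqrt d\,r^2\le R$. The function
\[
\Theta(u,z)=|u-z|-|u|+z\cdot u/|u|
\]
is smooth for $|u|\ge\frac14$ and $|z|\le\frac18$, and it vanishes to second order at $z=0$. Choose a smooth $\Phi_1$ supported in $[-1,1]^d$ and equal to $1$ on $[-\frac12,\frac12]^d$. Set
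\[
\Gamma(u,v)=\Phi_1(v)\,a_j(u-rv/R)\exp\big(iR\Theta(u,rv/R)-iR_0\Theta(u,rv/R_0)\big).
\]
This function is supported where $\frac38\le|u|\le\frac{17}8$ and $v\in[-1,1]^d$. Because $r^2\le R_0\le R$, its $C^{2d+1}$ norm is $O(1)$. Hence $\|\wh\Gamma\|_{L_1(\R^{2d})}\lc1$.

We have $|Ru-y|=R|u|-y\cdot u/|u|+R\Theta(u,y/R)$, and likewise for $R_0$. So for $y$ in the support of $f$,
\[
e^{i|Ru-y|}a_j(u-y/R)=e^{i(R-R_0)|u|}\,\Gamma(u,y/r)\,e^{i|R_0u-y|}\zeta(u-y/R_0).
\]
Expand $\Gamma$ by Fourier inversion and take $L_{p_0}$ norms in $u$. By \eqref{e:SR},
\[
R^{-d/p_0}\|A_jf\|_{p_0}\lc R_0^{-d/p_0}\sup_\xi\|S_{R_0}(e^{i\xi\cdot y}f)\|_{p_0}\lc r^{2\eps}\|f\|_{p_0}.
\]
As $\eps$ is arbitrary, this proves (ii). \qed

\subsection{Proof of Proposition \ref{p:ST}}
We adapt the arguments of Tomas \cite{Tom75} and Fefferman \cite{Fef70}. Let $p_*=2(d+1)/(d+3)$, let $a_j\in\B$ be radial, and put $R=2^j$.

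First suppose that $g\in L_1(\A)$, $0\le g\le1$ and $\int g\le N$ for some $N\ge1$. For $\frac12\le t\le2$,
\[
\int\|\wh g(tu)\|_2^2\,d\sigma(u)=\iint\wh\sigma(t(x-y))\,\tau(g(x)g(y))\,dx\,dy .
\]
Split the kernel with the cutoff $\Phi((x-y)/\rho)$, where $\rho=N^{2/(d+1)}$. The inner part has Fourier transform $O(\rho)$, so it contributes $O(\rho\|g\|_2^2)$ by Plancherel's theorem. The outer part is $O(\rho^{-(d-1)/2})$ pointwise. Since $\tau(g(x)g(y))\ge0$, it contributes at most a constant times
\[
\rho^{-\frac{d-1}2}\tau\Big(\Big(\int g\Big)^2\Big)\le\rho^{-\frac{d-1}2}N\vphi(g)=\rho\,\vphi(g).
\]
As $\|g\|_2^2\le\vphi(g)$, we conclude that $\int\|\wh g(tu)\|_2^2\,d\sigma(u)\lc N^{2/(d+1)}\vphi(g)$.

The symbol of $A_j$ is $O(1)$ for $|\xi|\notin[\frac12,2]$, by nonstationary phase. For $|\xi|\in[\frac12,2]$ it is $O(R^{(d+1)/2}(1+R|1-|\xi||)^{-1})$. This follows from polar coordinates, the asymptotics of $\wh\sigma$, and one integration by parts in the radius. Plancherel's theorem now gives
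\begin{equation}\label{e:ST}
\|A_jg\|_2^2\lc R^dN^{2/(d+1)}\vphi(g).
\end{equation}

Next let $f\in L_1(\A)$ with $0\le f\le1$, and let $\lam\ge1$ and $N=\lam^{p_*}$. For each dyadic cube $Q$ of side $R$, put $q_Q=\chi_{[0,N]}(\int_Qf)$ and $g_Q=q_Qfq_Q\chi_Q$. As in \eqref{e:top}, the function $A_j(f-\sum_Qg_Q)$ has a support projection of trace $O(R^dN^{-1}\vphi(f))$. Each $g_Q$ satisfies \eqref{e:ST}, and the supports of the $A_jg_Q$ in $\R^d$ have bounded overlap. Therefore
\[
\vphi(|A_jf|>\lam)\lc R^d\big(N^{-1}+\lam^{-2}N^{2/(d+1)}\big)\vphi(f)=2\lam^{-p_*}R^d\vphi(f).
\]
Apply Lemma \ref{l:interp} with $\N=\A$ and $\psi=R^d\vphi$. It gives $\|A_jf\|_{p_0}\lc2^{jd/p_0}\|f\|_{p_0}$ for $1<p_0<p_*$. If $\delta>\delta(p_0)$, the series in \eqref{e:dyadic} then converges geometrically in the operator norm of $L_{p_0}(\A)$. This proves \eqref{e:hyp}. \qed

\end{document}
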